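# Eigenvalues and Expansion under First-Order Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank of a matrix is known to be in DynFO: it can be kept up to date by first-order formulas while entries change. For eigenvalues, the known result is a gap test for the expansion of graphs of bounded degree.

In this article we show that the whole spectrum can be maintained. For a symmetric $n\times n$ matrix with polynomially bounded integer entries, a $\mathrm{DynFO}(+,\times)$ program maintains every eigenvalue, with an approximate eigenvector, to any fixed polylogarithmic number of bits. Each change may affect $O(\frac{\log n}{\log\log n})$ rows and columns, and no assumption on sparsity or eigenvalue gaps is made. As a consequence, the spectral gap of an arbitrary undirected graph can be maintained with relative error $2^{-\log^c n}$, for every fixed $c$.

## 1 Introduction

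When a large graph changes in a few edges, one would like to correct previously computed information rather than compute it again. Dynamic descriptive complexity, due to Dong, Su, and Topor [11] and to Patnaik and Immerman [23], asks when the correction can be expressed in first-order logic, with the help of stored auxiliary relations. The problems for which this is possible form the class DynFO. With built-in arithmetic, such an update is a uniform circuit of constant depth and polynomial size.

Linear algebra is responsible for much of the recent progress on this class. The rank of a matrix is in DynFO, and therefore so is reachability [7]. Both can be maintained under changes of size $O(\frac{\log n}{\log\log n})$ [9, 4]. These programs compute modulo small primes, which is enough to decide whether a quantity vanishes.

Eigenvalues pose a different problem. Residues do not readily tell how large a number is, and a single change usually moves all $n$ eigenvalues. The classical update solves a secular equation with $n$ terms [12, 13], whereas a first-order formula cannot even add $n$ bits. The characteristic polynomial does not help directly either, since its coefficients have polynomially many bits.

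The closest earlier work is by Datta, Tawari, and Vasudev [10]. They maintain logarithmic powers of the random walk on a graph of bounded degree, and thereby a gap version of spectral expansion. This leaves the question whether the spectral gap itself can be maintained, and whether the degree bound is needed. To our knowledge, nothing was known about the rest of the spectrum.

We answer these questions for symmetric matrices in general. In order to cover random walks on irregular graphs, we consider *pairs* $(A,B)$ where $A$ is symmetric and $B$ is diagonal and positive. The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of the pair are the roots of $\det(A-zB)$. For $B=I$ these are the eigenvalues of $A$.

**Theorem 1.** *Fix $a,c\in\mathbb N$ and let $\varepsilon=2^{-\log^c n}$. For pairs $(A,B)$ of $n\times n$ matrices with integer entries of absolute value at most $n^a$, one can maintain in $\mathrm{DynFO}(+,\times)$ rational numbers $\tilde\lambda_i$ and rational vectors $w_i$ with*
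$$|\tilde\lambda_i-\lambda_i|\le\varepsilon,\qquad \|w_i\|_\infty=1,\qquad \|(A-\tilde\lambda_iB)w_i\|\le\varepsilon\qquad(1\le i\le n),$$
*under changes that affect $O(\frac{\log n}{\log\log n})$ rows and columns.*

The eigenvalues are listed in order and with multiplicity, however tightly they cluster. For graphs we obtain the following.

**Theorem 2.** *Fix $c\in\mathbb N$ and let $\varepsilon=2^{-\log^c n}$. For undirected graphs with $n$ nodes, the following can be maintained in $\mathrm{DynFO}(+,\times)$ under changes that affect $O(\frac{\log n}{\log\log n})$ nodes:*

1. *all eigenvalues of the adjacency matrix, with additive error $\varepsilon$;*
2. *all eigenvalues of the Laplacian and of the normalized Laplacian, with relative error $\varepsilon$;*
3. *whenever the graph is connected, the number of spanning trees and all effective resistances, with relative error $\varepsilon$.*

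Item 2 includes the algebraic connectivity and the spectral gap $\lambda_2$ of the random walk. By Cheeger's inequality, the latter places the conductance between $\lambda_2/2$ and $\sqrt{2\lambda_2}$.

**Organization.** Section 2 collects tools from logic and linear algebra, and Section 3 describes the dynamic setting. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 discusses the limits of the method.

## 2 Preliminaries

We write $\mathrm{FO}(+,\times)$ for first-order logic with a built-in order, addition and multiplication on a domain of size $n$; see [17]. *Definable* always means definable in this logic. Tuples of domain elements encode numbers of $O(\log n)$ bits, and longer strings are stored bitwise in relations.

A string is *short* if its length is $\log^{O(1)}n$. This applies to integers, to rationals written as fractions, and to polynomials written as coefficient lists. The following standard fact is due to Nepomnjaščiĭ [21]; see [6] for its use in dynamic complexity.

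**Lemma 3.** *The value of a logspace computable function on a short definable string is definable.*

Indeed, a configuration of such a computation has $O(\log\log n)$ bits, and a run has polylogarithmic length. One quantified element holds $\sqrt{\log n}$ configurations. Guessing equally spaced configurations and checking each segment recursively therefore takes constantly many rounds.

The functions available through Lemma 3 include iterated addition, iterated multiplication and division, both of integers and of polynomials in a fixed number of variables, as well as Chinese remaindering [16]. One can also enumerate a definable set of polylogarithmic size. Reduction modulo some prime of polylogarithmic value is injective on the set, and this turns it into a short string.

For determinants we use a theorem of Datta, Mukherjee, Vortmeier, and Zeume [9, Section 4.2]: given a prime $p\le n^{O(1)}$ and a matrix over $\mathbb Z_p$ of order $\frac{\log n}{\log\log n}$, its determinant is definable. Passing to a polynomially larger domain allows order $O(\frac{\log n}{\log\log n})$.

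**Lemma 4.** *The determinant of a matrix of order $O(\frac{\log n}{\log\log n})$ whose entries are short polynomials in $\mathbb Q[y]$ is definable.*

*Proof.* Clear denominators. The determinant is then a short integer polynomial, and its coefficients can be read off from its value at a sufficiently large short power of two. This value is determined by its residues modulo polylogarithmically many primes of $O(\log\log n)$ bits. The cited theorem defines the residues, and Lemma 3 does the rest. ∎

We turn to linear algebra; see [18] for background. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices. Let $(A,B)$ be a pair with $B_{uu}\ge1$ for all $u$, and put
$$H(z)=A-zB,\qquad R(z)=H(z)^{-1},\qquad \hat A=B^{-1/2}AB^{-1/2}.$$
The eigenvalues of the pair are those of the symmetric matrix $\hat A$, and $R(z)=B^{-1/2}(\hat A-z)^{-1}B^{-1/2}$. If $z\in\mathbb C$ has distance $\delta>0$ from the spectrum, then
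$$\frac1{\|B\|\,\delta}\le\|R(z)\|\le\frac1\delta. \tag{1}$$
For real $x$, Sylvester's law of inertia shows that the number of eigenvalues of the pair below $x$ is the number of negative eigenvalues of $H(x)$. Interlacing tells how this number reacts to a change of rank one.

**Fact 5.** *Let $H$ and $H+\alpha ww^T$ be real, symmetric and invertible. If their determinants have the same sign, they have equally many negative eigenvalues. Otherwise the second has one fewer if $\alpha>0$, and one more if $\alpha<0$.*

Finally, let $X$ and $\Delta$ be $n\times n$ matrices, where $\Delta$ vanishes outside $W\times W$. Subscripts select rows and columns. Then
$$\det(I+\Delta X)=\det(I+\Delta_{WW}X_{WW}), \tag{2}$$
$$\big[X\operatorname{adj}(I+\Delta X)\big]_{uv}=\det\begin{pmatrix}I+\Delta_{WW}X_{WW}&\Delta_{WW}X_{Wv}\\ X_{uW}&X_{uv}\end{pmatrix}. \tag{3}$$
Equation (2) holds because the rows of $\Delta X$ outside $W$ vanish. If $I+\Delta X$ is invertible, then (3) follows by taking a Schur complement and using the Sherman–Morrison–Woodbury identity
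$$X(I+\Delta X)^{-1}=X-X_{\cdot W}(I+\Delta_{WW}X_{WW})^{-1}\Delta_{WW}X_{W\cdot}.$$
Both sides of (3) are polynomials in the entries, so it holds in general.

## 3 Dynamic Framework for Numerical Problems

We use the model for multiple changes from [9].

**Changes.** The input relations list the non-zero entries of $A$ and of $B-I$. They are initially empty, so a run starts with the pair $(0,I)$. A change replaces the current pair by another pair with entries bounded by $n^a$. It *affects* the set $W$ if all modified entries lie in $W\times W$. A change to a graph affects the endpoints of the inserted and deleted edges.

**Dynamic programs.** A program has auxiliary relations, which are initially empty as well. After a change, each of them is redefined by a fixed $\mathrm{FO}(+,\times)$ formula from the old auxiliary relations and the old and new input. A program *maintains* a quantity with a given error if, after every change, designated relations hold the bits of such an approximation. Numbers of spanning trees are stored as a short mantissa and an exponent. Finitely many domain sizes can be handled by tables, so we assume throughout that $n$ is sufficiently large.

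**Restarting.** It is enough to cope with a limited number of changes. This is the technique of Datta, Mukherjee, Schwentick, Vortmeier, and Zeume [8]. Their theorem concerns queries with a unique answer, so we spell out the version that we need. Let $T=\lceil\log n\rceil^2$.

**Lemma 6.** *Suppose first-order update rules give correct outputs for $3T$ changes when started from suitable auxiliary relations. Suppose that such relations can be computed from every input in uniform $\mathrm{AC}^2$, and that they are definable for the empty input. Then correct outputs can be maintained in $\mathrm{DynFO}(+,\times)$.*

*Proof.* A uniform $\mathrm{AC}^2$ computation consists of $O(T)$ iterations of a first-order formula [17]. At each time $s\in\{0,T,2T,\dots\}$ the program copies the input and starts a thread, which records all later changes. The thread works in three stages.

- In steps $s+1,\dots,s+T$ it computes the auxiliary relations for its copy, using constantly many iterations per step.
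- In steps $s+T+1,\dots,s+2T$ it processes two recorded changes per step. After that it is up to date.
- In steps $s+2T+1,\dots,s+3T$ it processes the current change and supplies the output.

At most three such threads are active at a time. The first $2T$ outputs come from one more thread, which starts from the definable relations for the empty input. ∎

## 4 Eigenvalues under Multiple Changes

In this section we prove Theorem 1.

By Lemma 6 we may assume that the current pair differs from a preprocessed *base pair* in polylogarithmically many rows and columns. The quotient of the two characteristic polynomials is then a determinant of polylogarithmic order, formed from entries of the resolvent $R(z)$ of the base pair.

We cover the real line, apart from tiny neighbourhoods of the base eigenvalues, by polynomially many discs. On each disc we replace the resolvent by a short polynomial. Such expansions on discs graded towards the poles are familiar from the fast multipole method [14].

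The resolvent is rounded only once, during preprocessing. All updates are exact, so errors do not accumulate. The roots of the maintained polynomials tell us where the new eigenvalues can be, and their signs tell us how many lie below a given point.

The roots are found with the following proposition. Its proof is independent of the dynamic setting and is postponed to Subsection 4.4.

**Proposition 7.** *Given a non-zero polynomial $P\in\mathbb Z[y]$ and a number $b$ in unary, one can compute in logspace a list of elements of $\mathbb Q(\mathrm i)$ such that every complex root of $P$ is within $2^{-b}$ of a member of the list.*

### 4.1 Eigenvalues and Small Determinants

Let $k\in O(\frac{\log n}{\log\log n})$ bound the number of rows affected by one change. We split a change into *elementary steps*. If it affects $W$ and adds $E$ to $A$, the steps are as follows, with $e_u$ denoting a unit vector.

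- For each $u<v$ in $W$, add $E_{uv}(e_u+e_v)(e_u+e_v)^T$ to $A$.
- For each $u\in W$, add $(E_{uu}-\sum_{v\ne u}E_{uv})e_ue_u^T$ to $A$.
- For each $u\in W$, give $B_{uu}$ its new value.

Let $(A_0,B_0)$ be the base pair and $(A_j,B_j)$ the pair after $j$ elementary steps. The current pair is $(A_t,B_t)$, where $t\le 6Tk^2$. We write $H_j$, $R_j$ and $\Sigma_j$ for the matrix $H$, the resolvent and the spectrum of the $j$-th pair.

For real $x$, the difference $H_j(x)-H_{j-1}(x)$ is $\alpha_j(x)$ times a positive semidefinite matrix of rank one, where $\alpha_j$ is a known polynomial of degree at most one. The matrices
$$\Delta_j(z)=H_j(z)-H_0(z)$$
are supported on at most $K=3Tk$ rows and columns.

The entries of all intermediate pairs are at most $n^{a+1}$ in absolute value. Let $\Lambda$ be the least power of two with $\Lambda\ge n^{a+2}$. Then $\|A_j\|,\|B_j\|\le\Lambda$ and $\Sigma_j\subseteq[-\Lambda,\Lambda]$.

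We may assume $c\ge2$. Put
$$\eta=2^{-2\lceil\log n\rceil^c},\qquad \gamma=\eta^{2K},\qquad \tau=\gamma\eta^3,\qquad D=(5K+8)\log(1/\eta).$$
These numbers are short, and $D$ is polylogarithmic. We will often use that $1/\eta$ exceeds every fixed power of $n$.

**Cells.** The preprocessing provides short dyadic numbers $\mu_1\le\dots\le\mu_n$ such that $\mu_i$ is within $\eta/64$ of the $i$-th base eigenvalue. A *cell* is a pair $(m,\rho)$ such that

- $\rho$ is a power of two with $\eta/64\le\rho\le\Lambda$,
- $m=\mu_i+r\rho$ for some $i$ and some integer $r$ with $|r|\le21$, and
- $|m-\mu_{i'}|\ge8\rho$ for all $i'$.

The *disc* of the cell consists of the points $z=m+\rho y$ with $|y|\le1$. There are polynomially many cells. We have $\operatorname{dist}(m,\Sigma_0)\ge7\rho$, and every point $z$ of the disc satisfies
$$|z|\le24\Lambda,\qquad\|R_0(z)\|\le11/\eta,\qquad\|\Delta_j(z)\|\le26\Lambda^2. \tag{4}$$

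**Lemma 8.** *Let $x$ be real with $|x|\le2\Lambda$ and $\operatorname{dist}(x,\Sigma_0)\ge\eta$. Then there is a cell with $|x-m|\le\rho/2$ and $\rho\ge\operatorname{dist}(x,\Sigma_0)/40$.*

*Proof.* Let $\mu_i$ be closest to $x$, and let $\delta=|x-\mu_i|$. Then $\operatorname{dist}(x,\Sigma_0)/2\le\delta\le4\Lambda$. Choose the power of two $\rho$ with $\delta/20<\rho\le\delta/10$, and let $m$ be a point of $\mu_i+\rho\mathbb Z$ closest to $x$. Then $|m-\mu_i|\le21\rho$, and every $\mu_{i'}$ has distance at least $\delta-\rho/2\ge8\rho$ from $m$. ∎

**Polynomial approximations.** Fix a cell. On its disc,
$$R_0(m+\rho y)=\sum_{s\ge0}C_sy^s,\qquad C_s=\rho^s\big(R_0(m)B_0\big)^sR_0(m).$$
Since $C_s=\rho^sB_0^{-1/2}(\hat A_0-m)^{-s-1}B_0^{-1/2}$, we have $\|C_s\|\le7^{-s}\cdot10/\eta$.

Let $S(y)$ be obtained from this series by keeping the terms with $s<D$ and rounding all coefficients to multiples of $2^{-D}$. For $|y|\le1$, each entry of $S(y)-R_0(m+\rho y)$ has absolute value at most
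$$(D+12/\eta)\,2^{-D}\le\eta^{5K+6}. \tag{5}$$

With $z=m+\rho y$, define
$$\begin{aligned}
d_j(z)&=\det\big(I+\Delta_j(z)R_0(z)\big), & F_j(z)&=R_0(z)\operatorname{adj}\big(I+\Delta_j(z)R_0(z)\big),\\
p_j(y)&=\det\big(I+\Delta_j(z)S(y)\big), & M_j(y)&=S(y)\operatorname{adj}\big(I+\Delta_j(z)S(y)\big).
\end{aligned}$$
As $I+\Delta_jR_0=H_jR_0$, we have
$$d_j=\frac{\det H_j}{\det H_0},\qquad\text{and}\qquad F_j=d_jR_j\ \text{ wherever } d_j\neq0. \tag{6}$$
The program stores $p_j$ and $M_j$ in place of $d_j$ and $F_j$. The next lemma justifies this.

**Lemma 9.** *Let $0\le j\le t$, and let $z=m+\rho y$ lie in the disc of a cell.*

1. *$|p_j(y)-d_j(z)|\le\tau$, and each entry of $M_j(y)-F_j(z)$ has absolute value at most $\tau$.*
2. *If $\operatorname{dist}(z,\Sigma_j)\ge\eta/64$, then $|d_j(z)|\ge\gamma$.*
3. *The polynomial $p_j$ is non-zero. It and the entries of $M_j$ are short polynomials with dyadic coefficients, with one bound for all $j$ and all cells.*

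*Proof.* (1) By (2) and (3), the quantities to be compared are determinants of some order $r\le K+1$, formed once with $X=R_0(z)$ and once with $X=S(y)$. By (4) and (5), all entries of the two matrices are bounded by $\eta^{-2}$, and corresponding entries differ by at most $\eta^{5K+5}$. Comparing the Leibniz expansions term by term bounds the difference of the determinants by
$$r\cdot r!\cdot\eta^{-2(r-1)}\eta^{5K+5}\le\eta^{-3r+2}\,\eta^{5K+5}\le\eta^{2K+4}\le\tau.$$

(2) We have $1/d_j(z)=\det(I-\Delta_j(z)R_j(z))$, and $\Delta_j(z)$ has rank at most $K$. By (1) and (4),
$$|1/d_j(z)|\le(1+26\Lambda^2\cdot64/\eta)^K\le\eta^{-2K}.$$

(3) The point $m+\rho\mathrm i$ has distance at least $\rho\ge\eta/64$ from the real line. The first two parts give $|p_j(\mathrm i)|\ge\gamma-\tau>0$. By (2) and (3), each polynomial in question is a determinant of order at most $K+1$ whose entries are short dyadic polynomials. ∎

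### 4.2 Maintaining the Polynomials

The auxiliary relations store the numbers $\mu_i$, the cells, and the polynomials $\alpha_1,\dots,\alpha_t$. For each cell they also store $p_0,\dots,p_t$ and $M_t$. By Lemma 9(3), all coefficients of the $p_j$ and of $M_t$ fit exactly into one short fixed-point format.

**Proposition 10.** *These data can be initialized in uniform $\mathrm{AC}^2$, and they are definable for the base pair $(0,I)$. They can be updated in $\mathrm{FO}(+,\times)$ for $3T$ changes.*

*Proof.* We start with the initialization. Determinants, inverses and powers of rational matrices can be computed in uniform $\mathrm{NC}^2\subseteq\mathrm{AC}^2$ [3]. Hence so can $P(z)=\det H_0(z)$.

Apply Proposition 7 to $P$ with precision $\eta/256$. Add $\eta/256$ to the real part of each list member and round up to a multiple of $\eta/256$. For each eigenvalue $\lambda$, one of the resulting numbers lies in $[\lambda,\lambda+\eta/64]$. Since $P$ has only real roots, Descartes' rule of signs counts exactly the roots above any given rational. Let $\mu_i$ be the least resulting number $x$ for which at least $i$ eigenvalues are at most $x$.

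The cells and the matrices $C_s$ are now computed in $\mathrm{NC}^2$, and we set $p_0=1$ and $M_0=S$. For the base pair $(0,I)$ we take $\mu_i=0$. Then $C_s=\rho^s(-m)^{-s-1}I$, so everything is definable by Lemma 3.

Now consider a change that affects $W$, and fix a cell. Let $E(y)=H_j(m+\rho y)-H_t(m+\rho y)$, where $j>t$ is any of the elementary steps of this change. The matrix $E$ is supported on $W\times W$ and is definable.

As $p_t\ne0$, we can form $X=M_t/p_t=S(I+\Delta_tS)^{-1}$ over $\mathbb Q(y)$. Then
$$I+\Delta_jS=(I+EX)(I+\Delta_tS).$$
It follows that $p_j=p_t\det(I+EX)$ and $M_j=p_tX\operatorname{adj}(I+EX)$. Equations (2) and (3) turn this into
$$p_j=p_t^{\,1-|W|}\det\big(p_tI+E_{WW}(M_t)_{WW}\big),$$
$$[M_j]_{uv}=p_t^{-|W|}\det\begin{pmatrix}p_tI+E_{WW}(M_t)_{WW}&E_{WW}(M_t)_{Wv}\\(M_t)_{uW}&(M_t)_{uv}\end{pmatrix}.$$
These determinants have order at most $k+1$ and short entries, so Lemma 4 applies. The divisions are exact and are covered by Lemma 3.

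Both formulas refer only to the data before the change. They can therefore be evaluated simultaneously for all cells, all $u,v$, and all elementary steps $j$ of the change. ∎

### 4.3 Extracting Eigenvalues and Eigenvectors

It remains to define the output from the stored data. We first produce a set of points that comes close to every eigenvalue.

For each cell, clear the denominators of $p_t$ and apply Proposition 7 with precision $\eta/\Lambda$. For each member $g$ of the list, call $m+\rho\operatorname{Re}g$ a *candidate*. The numbers $\mu_i$ are candidates as well. There are polynomially many candidates, and they are definable by Lemma 3.

**Lemma 11.** *Every $\lambda\in\Sigma_t$ is within $\Lambda^2\eta$ of a candidate.*

*Proof.* If $\operatorname{dist}(\lambda,\Sigma_0)<160\Lambda\eta$, then some $\mu_i$ will do. Otherwise Lemma 8 yields a cell with $|\lambda-m|\le\rho/2$ and $\rho\ge4n\eta$.

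Consider the circles around $\lambda$ of radii $2s\eta$ for $s=1,\dots,n$. They lie in the disc of the cell. Each of the other $n-1$ eigenvalues has distance less than $\eta$ from at most one circle, and $\lambda$ itself from none. So one circle keeps distance at least $\eta$ from $\Sigma_t$.

On this circle, Lemma 9 gives
$$|p_t(y)-d_t(z)|\le\tau<\gamma\le|d_t(z)|.$$
The function $d_t$ is holomorphic on the disc and vanishes at $\lambda$. By Rouché's theorem, $p_t$ has a root $y$ with $|m+\rho y-\lambda|\le2n\eta$. The corresponding candidate is within $2n\eta+\eta$ of $\lambda$. ∎

Some candidates are spurious, and candidates carry no multiplicities. We deal with both issues by counting eigenvalues.

The *test points* are the numbers $g+\Lambda^2\eta+2s\eta$, where $g$ is a candidate and $1\le s\le\Lambda^2+1$. A test point $x$ is *accepted* if it lies in the disc of some cell, say $x=m+\rho y$, and in this cell $|p_j(y)|\ge\gamma/2$ for all $j\le t$. Acceptance is definable. For each accepted point we fix the first cell that witnesses it.

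**Lemma 12.**

1. *An accepted point $x$ does not lie in $\Sigma_t$, and the number $N(x)$ of current eigenvalues below $x$ is definable.*
2. *For every $\lambda\in\Sigma_t$ there is an accepted point in $(\lambda,\lambda+5\Lambda^2\eta]$.*

*Proof.* (1) By Lemma 9(1), each $d_j(x)$ is non-zero and has the sign of $p_j(y)$. By (6), all $H_j(x)$ are invertible. Moreover, $\det H_j(x)$ and $\det H_{j-1}(x)$ differ in sign if and only if $p_j(y)p_{j-1}(y)<0$.

The point $x$ has distance at least $7\rho$ from every $\mu_i$, and $\mu_i$ is within $\rho$ of the $i$-th base eigenvalue. So the number of base eigenvalues below $x$ is the largest $i$ with $\mu_i<x$, or $0$ if there is no such $i$. Call this number $N_0(x)$. Fact 5 gives
$$N(x)=N_0(x)-\sum_{\substack{1\le j\le t\\ p_j(y)p_{j-1}(y)<0}}\operatorname{sgn}\alpha_j(x).$$
The sum has polylogarithmically many terms, so Lemma 3 applies.

(2) Take a candidate within $\Lambda^2\eta$ of $\lambda$. Its $\Lambda^2+1$ test points lie in the stated interval and are $2\eta$ apart. The set $\Sigma_0\cup\dots\cup\Sigma_t$ has at most $n(t+1)\le\Lambda^2$ elements, and each of them has distance less than $\eta$ from at most one of these points. So some test point $x$ has distance at least $\eta$ from every $\Sigma_j$. By Lemma 8 it lies in the disc of a cell. By Lemma 9, $|p_j(y)|\ge\gamma-\tau\ge\gamma/2$ for all $j$. ∎

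*Proof (of Theorem 1).* By Lemma 6 and Proposition 10, it suffices to define the output from the stored data.

Let $\tilde\lambda_i$ be the least accepted point $x$ with $N(x)\ge i$. Lemma 12 shows that this point exists and is definable, and that
$$\lambda_i<\tilde\lambda_i\le\lambda_i+5\Lambda^2\eta.$$

For the vector, let $x=\tilde\lambda_i=m+\rho y$. Abbreviate $M=M_t(y)$, $d=d_t(x)$, $H=H_t(x)$ and $R=R_t(x)$. Since $x$ is accepted, $|d|\ge\gamma/4$. Choose the first $(u,v)$ for which $|M_{uv}|$ is maximal.

By (1), some entry of $R$ has absolute value at least $\|R\|/n\ge1/(5\Lambda^4\eta)$. By (6) and Lemma 9(1), the entries of $M-dR$ are bounded by $\tau$. Hence
$$|M_{uv}|\ge\frac{|d|}{5\Lambda^4\eta}-\tau\ge\frac{|d|}{10\Lambda^4\eta}.$$
Set $w_i=Me_v/M_{uv}$. This vector is definable, and $\|w_i\|_\infty=1$. Using $\|H\|\le3\Lambda^2$, we obtain
$$\|HMe_v\|=\|d\,e_v+H(M-dR)e_v\|\le|d|+3\Lambda^2\sqrt n\,\tau\le2|d|.$$
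Thus $\|Hw_i\|\le20\Lambda^4\eta$. As $\eta\le\varepsilon^2$ and $c\ge2$, both error bounds are at most $\varepsilon$. ∎

### 4.4 Locating the Roots of a Polynomial

In this subsection we prove Proposition 7. Roots can be approximated in NC [20], and in $\mathrm{TC}^0$ if the degree is constant [19]. Neither bound suffices for an application of Lemma 3.

We combine two known tools. The first is the computation of symmetric functions of roots through power sums, as used by Andrews and Wigderson [1]. The second is Newman's rational approximation of the sign function [22]. Together they let us sort the roots and select one by its position.

*Proof (of Proposition 7).* Let $P$ have degree $\nu\ge1$ and roots $\beta_1,\dots,\beta_\nu$, listed with multiplicity. Multiplying the roots by the leading coefficient, we may assume that $P$ is monic. Let $C$ be a power of two, of polynomial bit length, that bounds all $|\beta_j|$. The squarefree part of $P$ is a monic integer polynomial, so its discriminant is a non-zero integer. Distinct roots therefore differ by at least $(2C)^{-\nu^2}$.

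*Sums over the roots.* Let $f$ be a polynomial over $\mathbb Q(\mathrm i)$ in $y$ and constantly many further variables. We claim that $\prod_jf(\beta_j)$ can be computed in logspace.

For $Q(u)=u^\nu P(1/u)$ we have the identity of formal power series
$$\sum_{r\ge1}\Big(\sum_j\beta_j^r\Big)u^r=-uQ'(u)\sum_{r\ge0}(1-Q(u))^r.$$
This gives the power sums of the roots up to any polynomial order. By linearity it gives $\sigma_r=\sum_jf(\beta_j)^r$ for $r\le\nu$. The desired product is the coefficient of $u^\nu$ in
$$\exp\Big(\sum_{r=1}^{\nu}(-1)^{r-1}\sigma_ru^r/r\Big).$$
After truncation, all of this consists of constantly many layers of iterated sums and products. This proves the claim.

Apply the claim to $g+vf$, for a new variable $v$. The coefficients $V$ of $v^0$ and $U$ of $v^1$ satisfy
$$V=\prod_jg(\beta_j),\qquad \frac UV=\sum_j\frac{f(\beta_j)}{g(\beta_j)}\quad\text{wherever }V\ne0. \tag{7}$$

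*A direction.* Let $q=4\nu^4$. Call $\theta\in\{1+r\mathrm i:0\le r\le\nu^2\}$ *good* if $|\operatorname{Re}\theta z|\ge|\theta z|/q$ for every non-zero difference $z$ of two roots. A given $z$ violates this for at most one $\theta$. Indeed, two such values $\theta\neq\theta'$ would give
$$|z|^2\le\big|\operatorname{Im}(\theta z\,\overline{\theta'z})\big|<2|\theta||\theta'||z|^2/q\le|z|^2.$$
So a good $\theta$ exists. Fix one, and choose a polynomially bounded $L$ with $2^{-L}\le|\theta z|\le2^L$ for all these differences $z$.

*Sorting.* Choose a polynomially bounded $s$ such that $\delta=2^{-s}\le2^{-b}/(16\nu^2C)$. Put
$$\varphi(w)=\prod_{l=-L}^{L}(2^l+w)^{8qs},\qquad \chi(w)=\frac{\varphi(w)-\varphi(-w)}{\varphi(w)+\varphi(-w)}.$$
Suppose that $2^{-L}\le|w|\le2^L$ and $\operatorname{Re}w\ge|w|/q$. Then $|2^l-w|\le|2^l+w|$ for all $l$. For the $l$ with $2^l\le|w|<2^{l+1}$ we even have
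$$\frac{|2^l-w|^2}{|2^l+w|^2}=1-\frac{4\cdot2^l\operatorname{Re}w}{|2^l+w|^2}\le1-\frac1{2q}.$$
Hence $|\varphi(-w)/\varphi(w)|\le\delta^2$, and so $|\chi(w)-1|\le4\delta^2$.

The function $\chi$ is odd and $\chi(0)=0$. Consequently the rational function
$$\pi(x)=\sum_j\chi\big(\theta(x-\beta_j)\big)$$
is defined at every root $\beta_i$, and $\pi(\beta_i)$ is within $4\nu\delta^2$ of the integer
$$r_i=\sum_j\operatorname{sgn}\operatorname{Re}\theta(\beta_i-\beta_j)\in[-\nu,\nu].$$
Since $\theta$ is good, $r_i=r_j$ holds if and only if $\beta_i=\beta_j$. By (7), we can compute polynomials $U(x),V(x)$ with $\pi=U/V$ and $V(\beta_i)\ne0$ for all $i$.

*Selecting.* For an integer $r\in[-\nu,\nu]$ let
$$\omega_r(x)=\frac{\delta}{\delta+\pi(x)-r}=\frac{\delta V(x)}{U(x)+(\delta-r)V(x)}.$$
If $r_j=r$, then $|\omega_r(\beta_j)-1|\le8\nu\delta$. If $r_j\ne r$, then $|\omega_r(\beta_j)|\le2\delta$. For $r=r_i$ this yields
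$$\Big|\sum_j\omega_r(\beta_j)\Big|\ge\frac12\qquad\text{and}\qquad\Big|\sum_j(\beta_j-\beta_i)\,\omega_r(\beta_j)\Big|\le4\nu C\delta.$$
Therefore the quotient
$$\frac{\sum_j\beta_j\,\omega_r(\beta_j)}{\sum_j\omega_r(\beta_j)}$$
is within $8\nu C\delta\le2^{-b}$ of $\beta_i$. Its numerator and denominator are computed exactly by (7).

The algorithm outputs this quotient for all $\theta$ and all $r$, omitting the cases in which a denominator vanishes. It is a composition of constantly many logspace computations on data of polynomial size. ∎

## 5 Graph Parameters under Multiple Changes

In this section we derive Theorem 2. The first two items follow from Theorem 1, and the third uses the data stored in its proof.

Let $L$ be the Laplacian of the graph, and let $B_{uu}=\max(1,\deg u)$. The eigenvalues of the pair $(L,B)$ are those of the normalized Laplacian. Additive errors become relative errors by the following standard bound; see [2].

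**Lemma 13.** *Non-zero eigenvalues of $L$ are at least $n^{-2}$, and those of $(L,B)$ are at least $n^{-3}$.*

*Proof.* A unit eigenvector $f$ of $L$ for a non-zero eigenvalue sums to zero on each component. It has an entry of absolute value at least $n^{-1/2}$, and an entry of the opposite sign in the same component. The Cauchy–Schwarz inequality along a path between the two gives $f^TLf\ge n^{-2}$. The second claim follows from $I\preceq B\preceq nI$ and the min-max principle. ∎

*Proof (of Theorem 2).* Degrees can be maintained, since a change inserts or deletes at most $k$ edges at each node. A change that affects $W$ modifies the adjacency matrix, $L$ and $B$ only within $W\times W$. So Theorem 1 applies to the adjacency matrix, to $(L,I)$ and to $(L,B)$. This gives item 1.

For item 2, use additive error at most $\varepsilon n^{-3}/4$ and replace outputs below $n^{-3}/2$ by zero. Lemma 13 gives the relative error. In particular, the program knows whether the graph is connected.

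For item 3, run the program of Section 4 on $(L,I)$ and consider the point $x=-\eta$. The base matrix $L_0$ and the current matrix $L$ are both Laplacians, so $x$ has distance at least $\eta$ from $\Sigma_0$ and from $\Sigma_t$. By Lemma 8 we can write $x=m+\rho y$ in some cell. By Lemma 9, $|d_t(x)|\ge\gamma$, and $p_t(y)$ approximates $d_t(x)$ with relative error $\eta^3$.

Let the initialization also store $\det(L_0+\eta I)$ with relative error $\eta$, as a mantissa and an exponent. For the empty graph this number is $\eta^n$. Multiplying it by $p_t(y)$ gives $\det(L+\eta I)$ with relative error $O(\eta)$. If the graph is connected and has $\kappa$ spanning trees, the matrix-tree theorem and Lemma 13 give
$$\det(L+\eta I)=\eta\prod_{i\ge2}(\lambda_i+\eta)=\eta\,n\,\kappa\,\big(1+O(n^3\eta)\big).$$
This determines $\kappa$ with relative error $\varepsilon$.

Finally, let $R=(L+\eta I)^{-1}$. Then
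$$\frac{M_t(y)}{p_t(y)}-R=\frac{\big(M_t(y)-F_t(x)\big)+\big(d_t(x)-p_t(y)\big)R}{p_t(y)}.$$
The entries of this matrix are bounded by $2(\tau+\tau/\eta)/\gamma\le4\eta^2$.

The effective resistance between distinct nodes $u$ and $v$ is $f^TL^+f\ge2/n$, where $f=e_u-e_v$ and $L^+$ is the pseudoinverse. The vector $f$ is orthogonal to the kernel of $L$. By Lemma 13, $f^TRf$ approximates $f^TL^+f$ with relative error $n^2\eta$. So four entries of $M_t(y)/p_t(y)$ give the resistance with relative error $\varepsilon$. ∎

## 6 Conclusion

Although one change may move every eigenvalue of a symmetric matrix, first-order updates can follow all of them to polylogarithmically many bits. The same holds for the singular values of an arbitrary square matrix $X$ with polynomially bounded integer entries, since they appear in the spectrum of $\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$.

Changes cannot be allowed to affect more than polylogarithmically many rows. Already the first change may create an arbitrary diagonal 0-1 matrix on the affected rows. Its sorted spectrum reveals the parity of the number of ones, so Håstad's lower bound [15] applies. It remains open whether every polylogarithmic bound is attainable. In our proof, the restriction to $O(\frac{\log n}{\log\log n})$ rows is needed only for Lemma 4.

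Our results are approximate. They do not give the exact inertia of a matrix or the sign of its determinant, because non-zero eigenvalues can be exponentially small. The determinant can be maintained if updates may use majority gates [5], and it would be interesting to know whether its sign is in DynFO. The eigenvalues of non-symmetric matrices are not covered either, since the resolvent bound (1) fails for them.
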